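\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\h}{\mathbf h}
\newcommand{\dd}{\mathbf d}
\newcommand{\F}{\mathbf F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Existence and nonexistence of steady free falls\\ in a plane Navier--Stokes fluid}
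\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Weinberger and Serre, every rigid body in a three-dimensional Navier--Stokes fluid has a steady free fall. We show that the corresponding statement in the plane is false. There are homogeneous, strictly convex, analytic bodies, arbitrarily close to a disc, which have no steady fall for any sufficiently small weight.

Such examples are exceptional. For a body of arbitrary shape we construct two steady falls for every small weight, provided that the effective weight is not applied at one particular point determined by the shape.

The counterexample rests on a quadratic law for the torque on a rotationally symmetric body, valid for all flows with finite Dirichlet integral, nonzero limiting velocity and small force. We prove that the coefficient in this law can be nonzero by finding a pole in its dependence on the order of symmetry.
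\end{abstract}

\section{Introduction}

\subsection{The problem and the main results}

Let $K\subset\R^2$ be the closure of a smooth, bounded, simply connected domain, and let $\Omega=\R^2\setminus K$ be filled with a fluid of unit density and viscosity. When $K$ translates with constant velocity $-\w_\infty$, the fluid velocity in the frame of the body satisfies
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta\w+(\w\cdot\nabla)\w+\nabla p=0,\qquad \dv\w=0\quad\text{in }\Omega,\\
&\w|_{\partial K}=0,\\
&\w(x)\to\w_\infty\quad\text{as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
A solution with finite Dirichlet integral $D=\int_\Omega|\nabla\w|^2$ is called a $D$-solution. By a \emph{flow} we mean a $D$-solution with $\w_\infty\ne0$. The fluid exerts on the body the force and the torque
\[
\cF=\int_{\partial K}T\nu\,ds,\qquad \cM=\int_{\partial K}x^\perp\cdot T\nu\,ds .
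\]
Here $T=-pI+\nabla\w+(\nabla\w)^\top$, $x^\perp=(-x_2,x_1)$, and the unit normal $\nu$ points into $\Omega$.

Suppose that the body is not neutrally buoyant. Then gravity and buoyancy add up to a single force of size $m>0$, the \emph{effective weight}, applied at a point fixed relative to the body. \emph{We put the origin at this point.} For a homogeneous body it is the centroid. The orientation of the body is unknown, and hence so is the direction of gravity in the body frame. A \emph{steady fall of weight $m$} is therefore a flow with
\begin{equation}\label{fall}
|\cF|=m,\qquad \cM=0 .
\end{equation}
No angular velocity appears, since gravity is not constant in the frame of a rotating plane body.

In three dimensions, steady falls exist for all shapes and weights. This was proved by Weinberger \cite{W} and Serre \cite{Se}; see also the survey \cite{G02}. We ask whether the same holds in the plane. Three features distinguish the plane problem, even for small $m$.
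\begin{itemize}
\item[(a)] A body in $\R^3$ can spin about the vertical while it falls steadily. A plane body cannot.
\item[(b)] The speed $|\w_\infty|$ is unknown, and in the plane the Dirichlet integral of a vector field does not control its limit at infinity. So it is not evident that a small force implies a small Reynolds number.
\item[(c)] By the Stokes paradox, the Stokes approximation grows like $\log|x|$. The inertial torque is then given by an integral which is not absolutely convergent, and the far field could dominate it.
\end{itemize}

To each shape $K$ we attach a point $x_K$, the \emph{centre of reaction}, at which the resistance to a Stokes stream is applied (Section~\ref{sec-lin}). We prove the following.
\begin{itemize}
\item[(I)] If $x_K\neq0$, then there are at least two steady falls for every sufficiently small weight (Theorem~\ref{th-exist}).
\item[(II)] For all large $n$ and then all small $\eta>0$, the homogeneous convex body bounded by the curve
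\[
\theta\mapsto e^{i\theta}\bigl(1+\eta e^{-in\theta}+i\eta e^{-2in\theta}\bigr)
\]
has no steady fall for any sufficiently small weight (Theorem~\ref{th-non}).
\end{itemize}
Thus the Weinberger--Serre theorem fails in the plane. For each shape, failure at arbitrarily small weights is possible for only one point of application of the weight.

\subsection{Main tools: a torque law and a pole in the order of symmetry}

Suppose that $K$ is invariant under the rotation by $2\pi/n$, with $n\ge3$. In Theorem~\ref{th-torque} we show that
\begin{equation}\label{law}
\cM=\bigl(c_K+o(1)\bigr)|\cF|^2\qquad\text{as }|\cF|\to0,
\end{equation}
uniformly over all flows, where $c_K$ depends only on the shape. We deal with (b) by a velocity estimate and a uniqueness theorem of Guillod, Korobkov and Ren \cite{GKR}. For (c), we compare a flow with its mirror image in the line $\R\w_\infty$. Far from the body, the difference is smaller than the disturbance itself by a power of the Reynolds number. This gain absorbs all the logarithms.

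The constant $c_K$ vanishes for bodies with an axis of symmetry. For the bodies in (II) we study its term of third order in $\eta$. The coefficient of this term is a rational function of $n$. Only two of its many summands are singular at $n=3/2$, and their residues do not cancel. Hence the coefficient is nonzero for all large $n$.

\subsection{Earlier work and open questions}

Finn and Smith \cite{FS} solved \eqref{NS} for small prescribed $\w_\infty\ne0$. Korobkov and Ren \cite{KR1,KR2} proved that this solution is unique among $D$-solutions and is produced by Leray's invading domains \cite{L}. These works do not impose the balance conditions \eqref{fall}. The space $L^{3,\infty}$, which we use for the far field, is also used by Watanabe \cite{Wa} for perturbations of a uniform stream.

Computing inertial torques by the reciprocal theorem is a classical idea in three dimensions; see Cox \cite{C}. Galdi and Vaidya \cite{GV} gave a rigorous treatment of the orientation of symmetric falling bodies, and \cite{Sym} studies how shape symmetries constrain such torques. Autorotation is a familiar physical effect \cite{Lu}. To our knowledge, neither (I) nor (II) has been proved before.

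We do not treat large weights, for which even the solvability of \eqref{NS} with prescribed $\w_\infty$ is unknown. Also, a fall has $\w_\infty\neq0$ by definition. A $D$-solution with $\w_\infty=0$ that obeys the energy inequality $D\le\cF\cdot\w_\infty$ is zero, so it supports no weight. Whether nonzero solutions with $\w_\infty=0$ can exist in violation of this inequality is a well-known Liouville problem, which we do not address.

\subsection{Plan of the paper}

Section~\ref{sec-pre} collects notation and known results. Sections~\ref{sec-bounds} and~\ref{sec-struct} describe all flows with small force. Section~\ref{sec-exist} proves (I), Section~\ref{sec-torque} proves \eqref{law}, and Section~\ref{sec-example} proves (II).

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}

Let $B_r$ and $S_r$ be the disc and the circle of radius $r$ about the origin. The means of $\mathbf v$ over them are $\langle\mathbf v\rangle_r$ and $\bar{\mathbf v}(r)$. Fix $R\ge1$ with $K\subset B_R$ and put $B=B_{2R}$. Constants depend only on $K$ and $R$. We write $\nabla^\perp=(-\partial_2,\partial_1)$. For a flow we set
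\[
m=|\cF|,\qquad \F=-\cF,\qquad \w_\infty=\lambda\e,\quad |\e|=1,\quad\lambda>0,\qquad L=\log(1/\lambda).
\]

We extend $\w$ and $p$ by zero to $K$. Then, in $\R^2$,
\begin{equation}\label{whole}
-\Delta\w+\dv(\w\otimes\w)+\nabla p=\f,\qquad\dv\w=0,
\end{equation}
where $\f=-T\nu\,ds|_{\partial K}$ has total mass $\F$. If $\boldsymbol\xi\in C_c^\infty(\R^2)$ is solenoidal and equals $\mathbf c+\kappa x^\perp$ on $B_R$, it follows that
\begin{equation}\label{test}
\mathbf c\cdot\cF+\kappa\cM=-\int(\nabla\w-\w\otimes\w):\nabla\boldsymbol\xi .
\end{equation}
We shall use the elementary inequality
\begin{equation}\label{poinc}
\langle|\mathbf v|^2\rangle_r\le C\log(2r)\Bigl(\int_{B_r}|\nabla\mathbf v|^2+\int_K|\mathbf v|^2\Bigr),\qquad r\ge R .
\end{equation}

\subsection{The Stokes and Oseen equations}\label{sec-lin}

The linear facts in this subsection are standard; see \cite[Chapters V and VII]{G}.

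For boundary values in $H^{1/2}(\partial K)$ with zero flux, the Stokes system in $\Omega$ has exactly one solution with finite Dirichlet integral. It minimizes this integral among solenoidal fields with the same trace. We denote by $\U$ the solution with boundary values $x^\perp$.

Let $G(x)=\frac1{4\pi}\bigl(-I\log|x|+x\otimes x/|x|^2\bigr)$ be the Stokes fundamental tensor. For each $\F\in\R^2$ there is a unique Stokes solution $\uu_\F$ in $\Omega$ which vanishes on $\partial K$ and differs from $G\F$ by a bounded field near infinity. We extend it by zero to $K$. It satisfies
\begin{equation}\label{uF}
\uu_\F=G\F+\Lambda\F+O(|\F|/|x|),\qquad \nabla(\uu_\F-G\F)=O(|\F|/|x|^2).
\end{equation}
The constant matrix $\Lambda$ is symmetric, by Green's identity for a pair of such solutions. The force of $\uu_\F$ on the body is $-\F$. Its torque is linear in $\F$, so it equals $-x_K^\perp\cdot\F$ for a unique point $x_K$. This point is the centre of reaction.

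Let $E$ be the fundamental tensor of the Oseen system with operator $-\Delta+\e\cdot\nabla$, and put $\cT\Sigma=E*\dv\Sigma$. We need these properties:
\begin{itemize}
\item $E\in L^{3,\infty}\cap L^6$ and $\nabla E\in L^{3/2,\infty}\cap L^{5/3}$;
\item $E-G\in W^{2,6/5}_{\rm loc}$, and in particular $E-G$ is locally bounded;
\item $\nabla\cT$ is bounded on $L^q$ for $1<q<\infty$.
\end{itemize}
The first follows from the usual pointwise bounds with a parabolic wake. The second holds because $E-G$ solves the Stokes system with right-hand side $-\e\cdot\nabla E$. The third is the Oseen multiplier estimate.

Put $X=L^{3,\infty}(\R^2)\cap L^6(\R^2)$, so that $X\subset L^q$ for $3<q\le6$. Young's inequality and its weak-type version $L^{3/2,\infty}*L^{3/2,\infty}\subset L^{3,\infty}$ give
\begin{align}
\|\cT\Sigma\|_X&\le C\bigl(\|\Sigma\|_{15/11}+\|\Sigma\|_{30/17}\bigr),\label{lin}\\
\|\cT(\V\otimes\W)\|_X+\|\cT(\V\otimes\W)\|_\infty&\le C\|\V\|_X\|\W\|_X .\label{bil}
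\end{align}
For the $L^6$ and $L^\infty$ bounds in \eqref{bil}, use $\nabla E\in L^{5/3}$ together with $\V,\W\in L^{60/17}$ and $\V,\W\in L^5$, respectively.

\subsection{Known results on $D$-solutions}

Every solution of the steady Navier--Stokes equations in a plane exterior domain with finite Dirichlet integral has a uniform limit at infinity \cite{KPR}. If the limit is nonzero, the solution has Oseen asymptotics \cite{Sa,Sm}. Consequently every flow satisfies the energy equality
\begin{equation}\label{energy}
D=\cF\cdot\w_\infty .
\end{equation}
In particular $m>0$ for every flow. The next two results are due to Guillod, Korobkov and Ren.

\begin{lemma}[\cite{GKR}]\label{lem-basic}
Let $\w$ solve the unforced steady Navier--Stokes equations in the annulus $r_1\le|x|\le r_2$, and let $M=\max\{|\bar\w(r_1)|,|\bar\w(r_2)|\}>0$. Then, with an absolute constant $C$,
\[
|\bar\w(r_1)-\bar\w(r_2)|\le C\Bigl(1+\frac1{r_1M}\Bigr)\Bigl(\int_{r_1<|x|<r_2}|\nabla\w|^2\Bigr)^{1/2}.
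\]
\end{lemma}

\begin{lemma}[\cite{GKR}]\label{lem-uniq}
There is an absolute constant $\eps_0>0$ with the following property. If $\f$ is supported in $B_R$ and
\[
\|\f\|_{H^{-1}(B_{2R})}<\frac{\eps_0\lambda}{(1+\lambda R)^3\log^{1/2}\bigl(2+\frac1{\lambda R}\bigr)},
\]
then \eqref{whole} has exactly one $D$-solution in $\R^2$ that tends to $\lambda\e$ at infinity.
\end{lemma}

\section{Uniform bounds for flows with small force}\label{sec-bounds}

The first lemma will also be applied in bounded domains.

\begin{lemma}\label{lem-log}
Let $\w$ be a $D$-solution of the Navier--Stokes equations in $\Omega\cap B_k$, $2R\le k\le\infty$, with $\w|_{\partial K}=0$. Let $D$ be its Dirichlet integral and $m=|\cF|$. Suppose that $D\le m\lambda$ for a sufficiently small number $\lambda>0$. Then $m+\sqrt D\le C\lambda$. If moreover $k\ge2\lambda^{-1/2}$, then
\begin{equation}\label{logs}
m\le C\lambda/L,\qquad D\le C\lambda^2/L,\qquad\text{where } L=\log(1/\lambda).
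\end{equation}
\end{lemma}

\begin{proof}
Let $R\le r\le k/2$. Use in \eqref{test} a field that is a constant unit vector on $B_r$, vanishes outside $B_{2r}$, and has gradient $O(1/r)$. With \eqref{poinc} this gives
\begin{equation}\label{ann}
m\le C\|\nabla\w\|_{L^2(B_{2r}\setminus B_r)}+Cr\log(2r)\,D .
\end{equation}
For $r=R$ we get $D\le m\lambda\le C\lambda(\sqrt D+D)$, and the first assertion follows.

For $r\le\lambda^{-1/2}$ the last term of \eqref{ann} is at most $Cm\lambda^{1/2}L\le m/2$. Thus each of the corresponding dyadic annuli carries a Dirichlet integral of at least $cm^2$. Summation gives $cm^2L\le D\le m\lambda$, which implies \eqref{logs}.
\end{proof}

\begin{lemma}\label{lem-small}
As $m\to0$, uniformly over all flows, we have $\lambda\to0$ and
\[
a:=\|\nabla\w\|_{L^2(B)}=o\bigl(\lambda L^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{energy}, $D\le m\lambda$. Since $\w$ vanishes on $K$, we have $|\bar\w(R)|\le C\sqrt D$. Lemma~\ref{lem-basic} with $r_1=R$ and $r_2\to\infty$ therefore gives
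\[
\lambda\le C(1+\lambda^{-1})\sqrt{m\lambda}.
\]
For small $m$ this excludes $\lambda\ge1$, and then yields $\lambda\le Cm^{1/3}$. Hence \eqref{logs} holds, and it suffices to show that $a=o(\sqrt D)$.

Take flows $\w_j$ with $m_j\to0$, so that $D_j\to0$. A subsequence of $\mathbf v_j=\w_j/\sqrt{D_j}$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. The limit is a Stokes solution in $\Omega$ with finite Dirichlet integral and zero trace, so it is zero.

Write $\mathbf v_j=\nabla^\perp\psi_j$ with $\psi_j=0$ on $K$. Then $\psi_j\to0$ in $H^1_{\rm loc}$. Test the equation with $\nabla^\perp(\varphi\psi_j)$, where $\varphi\ge0$ is a cut-off function equal to $1$ on $B$. This gives $\int\varphi|\nabla\mathbf v_j|^2\to0$, as required.
\end{proof}

\section{The structure of flows with small force}\label{sec-struct}

Fix a radial $\phi\in C_c^\infty(B_R)$ with integral $1$, and let $\phi_\lambda(y)=\lambda^{-2}\phi(y/\lambda)$. Define the rescaled disturbance $\V$ by
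\[
\w(x)=\lambda\bigl(\e+\V(\lambda x)\bigr).
\]

\begin{theorem}\label{th-struct}
Every flow with sufficiently small $m$ has the following properties.
\begin{enumerate}
\item[\rm(i)] The field $\V$ satisfies
\begin{equation}\label{inteq}
\V=\lambda^{-1}(E*\phi_\lambda)\F+\mathbf Z-\cT(\V\otimes\V),
\end{equation}
where $\lambda\|\V\|_X\le Cm$ and $\lambda\|\mathbf Z\|_X\le Cm\lambda^{2/15}$.
\item[\rm(ii)] We have $\|\nabla(\w-\uu_\F)\|_{L^2(B)}\le Cm\lambda^{1/3}$ and
\begin{equation}\label{inner}
\langle|\w-\uu_\F|^2\rangle_r^{1/2}\le Cm(\lambda r)^{1/3}\qquad\text{for }2R\le r\le1/\lambda .
\end{equation}
\item[\rm(iii)] The limiting velocity and the torque are given by
\begin{equation}\label{lamb}
\w_\infty=\frac L{4\pi}\,\cF+O(m),\qquad \cM=x_K^\perp\cdot\cF+O(m\lambda^{1/3}).
\end{equation}
\end{enumerate}
\end{theorem}

The first formula in \eqref{lamb} is Lamb's classical drag law. It shows that $m$ is comparable to $\lambda/L$.

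\begin{proof}
Put $\eps=a/\lambda$. By Lemma~\ref{lem-small}, $\eps=o(L^{-1/2})$. We first prove (i) and (ii) with $a$ in place of $m$.

\medskip
\textsc{Step 1.} Normalize $p$ to have mean zero on $\Omega\cap B$. Then $\|p\|_{L^2(B)}\le C(a+a^2)$, and \eqref{whole} gives $\|\f\|_{H^{-1}(B)}\le Ca$. In particular $m\le Ca$. Solving a Neumann problem in $B$, as in \cite{GKR}, we can write
\[
\f=\F\phi+\dv\Sigma,\qquad \operatorname{supp}\Sigma\subset\overline B,\qquad\|\Sigma\|_2\le Ca .
\]
In the variable $y=\lambda x$ the force becomes
\[
\f_\lambda=\lambda^{-1}\F\phi_\lambda+\dv\Sigma_\lambda,\qquad\Sigma_\lambda(y)=\lambda^{-2}\Sigma(y/\lambda).
\]
For $1\le q\le2$ we have $\|\Sigma_\lambda\|_q\le C\eps\lambda^{2/q-1}$. Put $\mathbf Z=\cT\Sigma_\lambda$. Then \eqref{lin} gives $\|\mathbf Z\|_X\le C\eps\lambda^{2/15}$.

By \eqref{bil} and the contraction principle, \eqref{inteq} has a solution $\widetilde\V$ with $\|\widetilde\V\|_X\le C\eps$. Since $\Sigma_\lambda$, $\widetilde\V\otimes\widetilde\V$ and $\nabla E*\phi_\lambda$ belong to $L^2$, so does $\nabla\widetilde\V$. Interior estimates then show that $\widetilde\V\to0$ uniformly at infinity. Thus $\lambda(\e+\widetilde\V(\lambda x))$ is a $D$-solution of \eqref{whole} with the same force and the same limit as $\w$. Lemma~\ref{lem-uniq} applies because $\|\f\|_{H^{-1}(B)}=o(\lambda L^{-1/2})$. Hence $\V=\widetilde\V$.

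\medskip
\textsc{Step 2.} Consider
\[
\mathbf N=\V-G*\f_\lambda=(E-G)*\f_\lambda-\cT(\V\otimes\V).
\]
We have $\nabla(E-G)\in L^3_{\rm loc}$, $\nabla^2(E-G)\in L^{6/5}_{\rm loc}$ and $\|\Sigma_\lambda\|_2\le C\eps$. Young's inequality and the $L^3$ bound for $\nabla\cT$ give $\|\nabla\mathbf N\|_{L^3(B_1)}\le C\eps$.

Put $\h(x)=\lambda(\mathbf N(\lambda x)-\mathbf N(0))$. Since $G(\lambda x)-G(x)$ is constant, we have $\w=\mathbf b+G*\f+\h$ with a constant vector $\mathbf b$. By scaling and Morrey's inequality,
\begin{equation}\label{hest}
\|\nabla\h\|_{L^3(B_{1/\lambda})}\le Ca\lambda^{1/3},\qquad|\h(x)|\le Ca(\lambda|x|)^{1/3}\quad\text{in }B_{1/\lambda}.
\end{equation}

\medskip
\textsc{Step 3.} The field $\widetilde\uu=\mathbf b+G*\f-\uu_\F$ solves the Stokes system in $\Omega$ and equals $-\h$ on $K$. It has finite Dirichlet integral by \eqref{uF}. Cutting off the stream function of $-\h$ gives a solenoidal competitor supported in $B$, so the minimizing property yields
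\[
\|\nabla\widetilde\uu\|_{L^2(\R^2)}+\|\widetilde\uu\|_{L^2(K)}\le C\|\h\|_{H^1(B)}\le Ca\lambda^{1/3}.
\]
Now $\w-\uu_\F=\widetilde\uu+\h$. Therefore \eqref{poinc} and \eqref{hest} prove (ii) with $a$ in place of $m$. In particular $a\le Cm+Ca\lambda^{1/3}$, so $a\le Cm$. This completes (i) and (ii).

\medskip
\textsc{Step 4.} Take $r=\lambda^{-4/5}$ and $\sigma=\lambda r=\lambda^{1/5}$. By \eqref{inner} and \eqref{uF},
\begin{equation}\label{mean1}
\langle\w\rangle_r=\frac{1-\log r}{4\pi}\,\F+\Lambda\F+O(m\lambda^{1/15}).
\end{equation}
Since $E-G$ is locally bounded and $|\langle\mathbf Z\rangle_\sigma|\le C\sigma^{-1/3}\|\mathbf Z\|_6$, we also have
\begin{equation}\label{mean2}
\langle E*\phi_\lambda\rangle_\sigma=-\frac{\log\sigma}{4\pi}\,I+O(1),\qquad \lambda|\langle\mathbf Z\rangle_\sigma|\le Cm\lambda^{1/15}.
\end{equation}
Hence \eqref{inteq} and \eqref{bil} give
\[
\langle\w\rangle_r=\lambda\e-\frac{\log\sigma}{4\pi}\F+O(m).
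\]
Comparing this with \eqref{mean1} and using $\log(r/\sigma)=L$, we obtain the first formula in \eqref{lamb}. The second follows from (ii) and \eqref{test}, with $\boldsymbol\xi$ supported in $B$ and equal to $x^\perp$ on $B_R$.
\end{proof}

\section{Existence of steady falls}\label{sec-exist}

\begin{theorem}\label{th-exist}
If $x_K\ne0$, there is $m_0>0$ such that for every $m\in(0,m_0)$ the body has at least two steady falls of weight $m$.
\end{theorem}

\begin{proof}
Rotate the axes so that $x_K=(|x_K|,0)$, and put $\e_\theta=(\cos\theta,\sin\theta)$. Following Leray \cite{L}, consider the Navier--Stokes equations in $\Omega_k=\Omega\cap B_k$ with
\begin{equation}\label{Pk}
\w|_{\partial K}=0,\qquad\w|_{S_k}=\lambda\e_\theta,\qquad 0\le\lambda\le\lambda_1 .
\end{equation}
The small number $\lambda_1$ will be fixed below. Testing with $\w-\lambda\e_\theta$ gives $D=\lambda\cF\cdot\e_\theta$. Thus $\w=0$ if $\lambda=0$, and Lemma~\ref{lem-log} applies if $\lambda>0$.

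\medskip
\textsc{Step 1.} Take solutions $\w_k$ of \eqref{Pk} with $k\to\infty$ and $(\lambda_k,\theta_k)\to(\lambda,\theta)$. A subsequence converges weakly in $H^1_{\rm loc}$ to a $D$-solution $\w$ in $\Omega$. By \eqref{test}, the forces and torques converge too. If $\lambda=0$, then $\w=0$.

If $\lambda>0$, then \eqref{logs} and Lemma~\ref{lem-basic} give, for large $k$,
\[
|\bar\w_k(r)-\lambda_k\e_{\theta_k}|\le C\lambda L^{-1/2},\qquad 1/\lambda\le r\le k,
\]
where $L=\log(1/\lambda)$. So the limit of $\w$ at infinity lies within $C\lambda L^{-1/2}$ of $\lambda\e_\theta$. In particular $\w$ is a flow with $|\cF|\le C\lambda_1$, and \eqref{lamb} shows that
\begin{equation}\label{limits}
\cF=\frac{4\pi\lambda}L\bigl(\e_\theta+o(1)\bigr),\qquad \cM=|\cF|\,|x_K|\bigl(\sin\theta+o(1)\bigr).
\end{equation}
Both errors tend to zero uniformly as $\lambda_1\to0$. Fix $\lambda_1$ so that they are smaller than $1/10$, and put $m_0=\lambda_1/\log(1/\lambda_1)$.

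\medskip
\textsc{Step 2.} Let $0<m<m_0$. For all large $k$, the solutions of \eqref{Pk} have the following properties:
\begin{itemize}
\item $|\cF|<m$ if $\lambda=0$, and $|\cF|>m$ if $\lambda=\lambda_1$;
\item $\pm\cM>0$ if $|\cF|=m$ and $\theta=\pm\pi/2$.
\end{itemize}
Indeed, a sequence of exceptions would have a limit contradicting Step 1.

After subtracting a solenoidal extension of the data that is linear in $\lambda\e_\theta$, problem \eqref{Pk} takes the usual form $\mathbf v=\mathcal K(\mathbf v,\lambda,\theta)$. Here $\mathcal K$ is a compact map into the space of solenoidal fields in $H^1_0(\Omega_k)$. Define $\cF$ and $\cM$ for all $(\mathbf v,\lambda,\theta)$ by \eqref{test}, with fixed test fields. Consider
\[
(\mathbf v,\lambda,\theta)\mapsto\bigl(\mathbf v-\mathcal K(\mathbf v,\lambda,\theta),\ |\cF|-m,\ \cM\bigr)
\]
on $\mathcal B\times[0,\lambda_1]\times[-\frac\pi2,\frac\pi2]$, where the ball $\mathcal B$ contains all solutions in its interior.

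Deform the third component linearly to $\theta$, and then the second to $\lambda-\lambda_1/2$. By the two properties above, no zero meets the boundary. Next scale the boundary data in $\mathcal K$ to zero, and then scale the nonlinear term to zero. The energy estimate again keeps the zeros in the interior. The final map is a translation of the identity with an interior zero. So the Leray--Schauder degree is $1$, and \eqref{Pk} has a solution with $|\cF|=m$ and $\cM=0$.

\medskip
\textsc{Step 3.} Let $k\to\infty$. The limit satisfies \eqref{fall}. It is nonzero, so by Step 1 it is a flow, and hence a steady fall. By \eqref{limits} we have $|\sin\theta|\le1/10$, so $\cF\cdot x_K>0$. The same argument on $[\frac\pi2,\frac{3\pi}2]$ gives a steady fall with $\cF\cdot x_K<0$.
\end{proof}

\section{The torque on a rotationally symmetric body}\label{sec-torque}

In this section $K$ is invariant under the rotation by $2\pi/n$ about the origin, with $n\ge3$. The symmetric matrix $\Lambda$ commutes with this rotation, so it is scalar.

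The field $\U$ is invariant as well. Its expansion at infinity starts with a constant vector, followed by terms with stream functions $\log|x|$, $\cos2\theta$ and $\sin2\theta$. Of these, only the logarithmic term is invariant. Hence, for some $\tau\in\R$,
\begin{equation}\label{Uexp}
\U=\U_0+O(|x|^{-2}),\qquad\nabla\U=\nabla\U_0+O(|x|^{-3}),\qquad\U_0=\tau x^\perp/|x|^2 .
\end{equation}

For a reflection $S$ in a line through the origin, write $\mathbf v^*(x)=S\mathbf v(Sx)$. Since $\U_0^*=-\U_0$, every annulus $A$ centred at the origin satisfies
\begin{equation}\label{odd}
\int_A\mathbf v\otimes\mathbf v:\nabla\U_0=\frac12\int_A(\mathbf v\otimes\mathbf v-\mathbf v^*\otimes\mathbf v^*):\nabla\U_0 .
\end{equation}
The field $(G+\Lambda)\F$ is symmetric about the line $\R\F$, so \eqref{odd} vanishes for it. By \eqref{uF} and \eqref{Uexp}, the limit on the left of
\begin{equation}\label{cK}
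\lim_{r\to\infty}\int_{\Omega\cap B_r}\uu_\F\otimes\uu_\F:\nabla\U=c_K|\F|^2
\end{equation}
therefore exists. It is a quadratic form in $\F$ invariant under the rotation by $2\pi/n$, and hence a multiple of $|\F|^2$. This defines $c_K$.

\begin{theorem}\label{th-torque}
As $m\to0$, uniformly over all flows, $\cM=(c_K+o(1))\,m^2$.
\end{theorem}

\begin{proof}
\textsc{Step 1.} We claim that
\begin{equation}\label{recip}
\cM=\lim_{r\to\infty}\int_{\Omega\cap B_r}\w\otimes\w:\nabla\U .
\end{equation}
Let $T_\U=O(|x|^{-2})$ be the stress of $\U$, and let $\hat x=x/|x|$. Green's identity in $\Omega\cap B_r$ gives
\[
\cM=\int_{\Omega\cap B_r}\w\otimes\w:\nabla\U
+\int_{S_r}\bigl(\U\cdot T\hat x-\w\cdot T_\U\hat x-(\w\cdot\hat x)(\w\cdot\U)\bigr)ds .
\]
Interior estimates give $\nabla\w\to0$ and $\nabla p\to0$ at infinity, so $p=o(|x|)$. Also $\U\cdot\hat x=O(|x|^{-2})$. Thus the first two boundary terms tend to zero. The third tends to a multiple of $\int_{S_1}(\e\cdot x)(\e\cdot x^\perp)\,ds=0$. This proves \eqref{recip}.

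\medskip
\textsc{Step 2.} Let $S$ be the reflection in the line $\R\e$. Put $\dd=\V-\V^*$ and $\F'=\F-S\F$. We claim that
\begin{equation}\label{dest}
\lambda\|\dd\|_X\le Cm\lambda^{1/15}.
\end{equation}
The Oseen system is invariant under $S$, so \eqref{inteq} yields
\begin{equation}\label{deq}
\dd=\lambda^{-1}(E*\phi_\lambda)\F'+\mathbf Z-\mathbf Z^*-\cT(\V\otimes\dd+\dd\otimes\V^*).
\end{equation}
As $\|\V\|_X\le C/L$ is small, \eqref{bil} gives
\begin{equation}\label{dpre}
\lambda\|\dd\|_X\le C|\F'|+Cm\lambda^{2/15}.
\end{equation}

Take $r$ and $\sigma$ as in \eqref{mean1}. We have $\lambda\langle\dd\rangle_\sigma=(I-S)\langle\w\rangle_r$. Because $\Lambda$ is scalar, \eqref{mean1} gives
\[
\lambda\langle\dd\rangle_\sigma=-\frac{\log r}{4\pi}\F'+O\bigl(|\F'|+m\lambda^{1/15}\bigr).
\]
On the other hand, \eqref{deq}, \eqref{mean2}, \eqref{dpre} and the $L^\infty$ bound in \eqref{bil} give
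\[
\lambda\langle\dd\rangle_\sigma=-\frac{\log\sigma}{4\pi}\F'+O\bigl(|\F'|+m\lambda^{1/15}\bigr).
\]
Subtracting, we find $L|\F'|\le C|\F'|+Cm\lambda^{1/15}$. Since $L$ is large, $|\F'|\le Cm\lambda^{1/15}$, and \eqref{dest} follows from \eqref{dpre}.

\medskip
\textsc{Step 3.} Split the integral \eqref{recip} at $r_0=\sigma_0/\lambda$, where $\sigma_0=\lambda^{1/20}$. In $B_{r_0}$ we have $|\uu_\F|\le CmL$. Applying \eqref{inner} on $B$ and on dyadic annuli, we get
\[
\int_{\Omega\cap B_{r_0}}|\w\otimes\w-\uu_\F\otimes\uu_\F|\,|\nabla\U|\le Cm^2L\sigma_0^{1/3}=o(m^2).
\]
Since $r_0\to\infty$, formula \eqref{cK} shows that the inner part equals $(c_K+o(1))m^2$.

In the outer part we pass to the variable $y=\lambda x$. By \eqref{odd}, H\"older's inequality and \eqref{dest}, the contribution of $\U_0$ is at most
\[
C\lambda^2\int_{|y|>\sigma_0}\frac{|\dd|\,(1+|\V|+|\V^*|)}{|y|^2}\,dy
\le C\lambda^2\|\dd\|_6\,\sigma_0^{-2/3}\le Cm\lambda^{1+1/30}.
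\]
By \eqref{Uexp}, the contribution of $\U-\U_0$ is at most
\[
C\lambda^3\int_{|y|>\sigma_0}\frac{1+|\V|^2}{|y|^3}\,dy\le C\lambda^3\sigma_0^{-5/3}.
\]
Both bounds are $o(m^2)$, because $\lambda\le CmL$ by \eqref{lamb}.
\end{proof}

\section{A convex body with no steady fall}\label{sec-example}

We identify $\R^2$ with $\mathbb C$. For an integer $n\ge4$ and a small real $\eta$, put
\[
z=\zeta q(t),\qquad t=\zeta^{-n},\qquad q(t)=1+c_1t+c_2t^2,\qquad c_1=\eta,\quad c_2=i\eta .
\]
This maps $|\zeta|>1$ conformally onto the exterior of a strictly convex analytic body $K_{n,\eta}$. The body is invariant under the rotation by $2\pi/n$, so its centroid is the origin. It tends smoothly to the unit disc as $\eta\to0$.

\begin{theorem}\label{th-non}
For every sufficiently large $n$ there is $\eta_n>0$ with the following property. If $0<\eta<\eta_n$, then there is $m_0>0$ such that the homogeneous body $K_{n,\eta}$ has no steady fall of weight $m\in(0,m_0)$.
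\end{theorem}

By Theorem~\ref{th-torque}, it suffices to prove the following.

\begin{proposition}\label{prop-c}
For all but finitely many $n\ge4$, the constant $c_K$ of $K=K_{n,\eta}$ is nonzero for all sufficiently small $\eta\ne0$.
\end{proposition}

\begin{proof}
We solve the Stokes problems by Muskhelishvili's method \cite{M}. Put $\fd=nt\frac d{dt}$, so that
\[
\frac d{d\zeta}\bigl(\zeta^jg(t)\bigr)=\zeta^{j-1}(j-\fd)g,\qquad \frac{dz}{d\zeta}=P(t):=(1-\fd)q .
\]
On the circle $|\zeta|=1$ we have $\bar t=1/t$.

\medskip
\textsc{Step 1.} We look for $\U=\frac12\nabla^\perp\chi$, with the real biharmonic function
\[
\chi=\bar z\zeta h+z\,\overline{\zeta h}+J+\bar J+\tau\log|\zeta|^2 .
\]
Here $h$ and $J$ are polynomials in $t$ without constant term. The boundary condition is $\chi_{\bar z}=z$, which reads
\begin{equation}\label{bcchi}
\tau-\overline{\fd J}=\bar P\,(q-h)-q\,\overline{(1-\fd)h}\qquad\text{on }|\zeta|=1 .
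\end{equation}
For $h=h_1t+c_2t^2$, the right-hand side has no positive powers of $t$ exactly when $h_1=c_1+(n-1)c_2\bar h_1$. So we take
\[
h_1=\frac{c_1+(n-1)\bar c_1c_2}{1-(n-1)^2|c_2|^2}.
\]
With $h_2=c_2$, the constant term on the right of \eqref{bcchi} is
\[
1+\sum_{k=1}^2(1-kn)\bigl(|c_k|^2-2\re(\bar c_kh_k)\bigr),
\]
which is real. Thus \eqref{bcchi} determines $\tau\in\R$ and a polynomial $J$ of degree at most $2$. The resulting velocity has finite Dirichlet integral, so it is $\U$.

\medskip
\textsc{Step 2.} Consider the complex biharmonic function
\[
\Psi=z\log|\zeta|^2+\bar z\zeta^2\alpha+z\bar\beta+\zeta\gamma+\bar\delta/\bar\zeta ,
\]
where $\alpha,\beta,\gamma,\delta$ are polynomials in $t$. The conditions $\Psi_{\bar z}=\Psi_z=0$ on $|\zeta|=1$ read
\begin{equation}\label{bcPsi}
\overline{(1+\fd)\delta}=\bar P\alpha+q\bigl(1-\overline{\fd\beta}\bigr),\qquad
-(1-\fd)\gamma=P\bar\beta+q+\bar q\,(2-\fd)\alpha .
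\end{equation}
Take $\alpha=\alpha_1t-c_2t^2$ and $\beta=\beta_1t$. The first right-hand side has no positive powers of $t$, and the second has no negative powers, exactly when
\[
\alpha_1=-c_1-(n-1)\bar c_1c_2+nc_2\bar\beta_1,\qquad\bar\beta_1=(n-2)\bar c_2\alpha_1 .
\]
This gives
\[
\alpha_1=-\frac{c_1+(n-1)\bar c_1c_2}{1-n(n-2)|c_2|^2}.
\]
Then \eqref{bcPsi} determines $\gamma$ and $\delta$, of degrees at most $2$ and $1$. Their constant terms will be denoted $\gamma_0$ and $\delta_0$. Note that
\[
\gamma_0=-1-(2n-2)|c_2|^2+(n-2)\bigl(\bar c_1+(n-1)c_1\bar c_2\bigr)\alpha_1
\]
is real.

The fields $\nabla^\perp\re\Psi$ and $\nabla^\perp\im\Psi$ vanish on $\partial K$, and $\nabla(\Psi-z\log|z|^2)$ is bounded at infinity. So they are the solutions $\uu_\F$ with $\F=(0,-8\pi)$ and $\F=(8\pi,0)$.

\medskip
\textsc{Step 3.} For $\uu=\nabla^\perp\psi$ we have $(\uu\cdot\nabla)\uu=\frac12\nabla|\uu|^2-\Delta\psi\,\nabla\psi$. Integrating by parts in \eqref{cK} therefore gives
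\[
c_K|\F|^2=-\frac12\lim_{r\to\infty}\int_{\Omega\cap B_r}\Delta\psi\,d\psi\wedge d\chi .
\]
The boundary terms on $S_r$ tend to zero by \eqref{Uexp} and the mirror symmetry of $(G+\Lambda)\F$. Adding the formulas for $\re\Psi$ and $\im\Psi$, we obtain
\begin{equation}\label{Idef}
-64\pi^2c_K=\mathcal I:=\lim_{r\to\infty}\re\int_{1<|\zeta|<r}\Theta\,d\Psi\wedge d\chi,\qquad\Theta=\overline{\Psi_{z\bar z}} .
\end{equation}
Replacing $|z|<r$ by $|\zeta|<r$ does not affect the limit, since $z-\zeta=O(|\zeta|^{1-n})$.

Write $\zeta=e^s$ with $s=\rho+i\theta$. The three factors are
\begin{equation}\label{factors}
\begin{aligned}
\Theta&=\zeta^{-1}\Bigl[\,|\zeta|^2\,\overline{P^{-1}(2-\fd)\alpha}+P^{-1}(1-\fd\beta)\Bigr],\\
\Psi&=\zeta\Bigl[\,|\zeta|^2\bar q\alpha+q(2\rho+\bar\beta)+\gamma+|\zeta|^{-2}\bar\delta\,\Bigr],\\
\chi&=|\zeta|^2(\bar qh+q\bar h)+J+\bar J+2\tau\rho .
\end{aligned}
\end{equation}
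Expand them in powers of $t$ and $\bar t$. Each factor $|\zeta|^2$ comes with at least one factor $t$ or $\bar t$. So the part of $\Theta\,d\Psi\wedge d\chi$ that contains neither $t$ nor $\bar t$ is
\[
-2i\tau\bigl(2\rho+\gamma_0+\bar\delta_0e^{-2\rho}\bigr)\,d\rho\wedge d\theta .
\]
As $\tau$ and $\gamma_0$ are real, it contributes $2\pi\tau\im\bar\delta_0$ to $\mathcal I$. The remaining part is $O\bigl((1+\rho)e^{(2-n)\rho}\bigr)\,d\rho\wedge d\theta$. It extends holomorphically to small complex $\eta$ with the same bound. Hence, for fixed $n\ge4$, the function $\mathcal I$ is real analytic near $\eta=0$ and can be expanded under the integral sign.

\medskip
\textsc{Step 4.} Let $Q(n)$ be the coefficient of $\eta^3$ in $\mathcal I$. The coefficient of $\eta^3$ in $\Theta\,d\Psi\wedge d\chi$ is a finite sum of terms
\[
A(n)\,\rho^ke^{2j\rho}\,t^l\,\bar t^{\,l'}\,d\rho\wedge d\theta,\qquad k\in\{0,1\},\quad-1\le j\le3,\quad l,l'\ge0,
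\]
over a set of indices that does not depend on $n$. Each $A$ is a rational function of $n$. Its denominators arise only from inverting $\fd$, $1+\fd$ and $1-\fd$ in \eqref{bcchi} and \eqref{bcPsi}. So its poles lie in $\{0,-1,1,\frac12\}$.

Integration in $\theta$ removes the terms with $l\ne l'$. The terms with $l=l'=0$ contribute a polynomial in $n$, by Step 3. For $l=l'\ge1$, the integral in $\rho$ equals $\bigl(2(ln-j)\bigr)^{-k-1}$. It follows that $Q(n)$ is given, for all integers $n\ge4$, by a single rational function with real coefficients.

Since $j\le3$, the equality $j/l=3/2$ forces $(j,l)=(3,2)$. So only the terms with $j=3$ can be singular at $n=3/2$. They come from the product of the three $|\zeta|^2$ terms in \eqref{factors}. Each of these is $O(\eta)$, so we need only their linear parts. For $\Theta$, $\Psi$ and $\chi$ these are, respectively,
\begin{gather*}
\sum_{k=1}^2(kn-2)\bar c_k\,e^{(1-kn)\bar s},\qquad
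-\sum_{k=1}^2c_k\,e^{(2-kn)s+\bar s},\\
\sum_{k=1}^2\bigl(c_k\,e^{(1-kn)s+\bar s}+\bar c_k\,e^{s+(1-kn)\bar s}\bigr).
\end{gather*}
We use the identities $ds\wedge d\bar s=-2i\,d\rho\wedge d\theta$ and
\[
d\,e^{\mu s+\nu\bar s}\wedge d\,e^{\mu's+\nu'\bar s}=(\mu\nu'-\nu\mu')\,e^{(\mu+\mu')s+(\nu+\nu')\bar s}\,ds\wedge d\bar s .
\]
Exactly two products are independent of $\theta$, namely those with the coefficients $(\bar c_2,c_1,c_1)$ and $(\bar c_1,c_2,\bar c_1)$. Their sum is
\[
-\Bigl[(2n-2)\,c_1^2\bar c_2+(n-2)\bigl(2(n-1)^2-1\bigr)\,\bar c_1^{\,2}c_2\Bigr]e^{(6-4n)\rho}\,ds\wedge d\bar s .
\]
Since $c_1^2\bar c_2=-i\eta^3$ and $\bar c_1^{\,2}c_2=i\eta^3$, their contribution to $Q(n)$ is
\[
\frac{2\pi}{2n-3}\Bigl[(2n-2)-(n-2)\bigl(2(n-1)^2-1\bigr)\Bigr].
\]
At $n=3/2$ the bracket equals $3/4$. Thus $Q$ has a pole there, and so it has only finitely many zeros.

Whenever $Q(n)\ne0$, the analytic function $\mathcal I$ is not identically zero. It is therefore nonzero for all small $\eta\ne0$. By \eqref{Idef}, the same holds for $c_K$. This proves the proposition, and with it Theorem~\ref{th-non}.
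\end{proof}

\begin{remark}
By Lemma~\ref{lem-log}, a slow stream exerts a small force. Hence, if a body from Theorem~\ref{th-non} is held in a sufficiently slow uniform stream, the torque about its centre has the same strict sign in every orientation. Pivoted at its centre, the body has no position of equilibrium.
\end{remark}

\end{document}
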